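\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\L{{\cal L}}
\def\T{{\cal T}}
\def\Ind{{\mathbb I}}
\def\e{\varepsilon}
\def\b{\beta}
\def\p{\partial}
\def\o{\omega}
\def\O{\Omega}
\def\dv{\mathop{\rm div}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}

\title{Degenerate backward parabolic Ito equations\\ in bounded domains and fundamental inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Dirichlet problem for backward parabolic Ito equations is solved without coercivity. Existence, uniqueness, and representation via first exit times are proved for Lipschitz random coefficients and Lipschitz domains, with no hypothesis on the behaviour of the coefficients at the boundary. In $C^2$ domains, a barrier condition gives an analog of the second fundamental inequality and gradient estimates in $L_r$, $2\le r\le\infty$. The order of smoothness obtained is optimal.
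\\ {\it Key words and phrases:} backward SPDEs, degenerate parabolic Ito equations, first exit times, regularity
\end{abstract}

\section{Introduction}
Let $dy=f\,dt+\sum_{k=1}^N\b_k\,dw_k$ be an Ito equation whose coefficients are Lipschitz in $y$ and depend in an arbitrary way on the past of the Wiener process $w$. Conditional expectations of functionals of $y$, stopped on leaving a domain $D\subset\R^n$, should satisfy a Kolmogorov equation. Formally, this is the backward stochastic partial differential equation (SPDE)
\begin{equation}\label{intro}
d_tp+\Bigl(\sum_{i,j}b_{ij}\p_{ij}p+f\cdot\nabla p+\sum_{k=1}^N\b_k\cdot\nabla\chi_k+\xi\Bigr)dt=\sum_{k=1}^N\chi_k\,dw_k,
\quad p|_{t=T}=\Psi,\quad p|_{\p D}=0,
\end{equation}
with $2b=\sum_k\b_k\b_k^\top$. The Sobolev theory of (\ref{intro}) in domains rests on the coercivity condition
\begin{equation}\label{coerc}
2b-\sum_{k=1}^N\b_k\b_k^\top\ge\delta_0I,\qquad \delta_0>0.
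\end{equation}
For the process above, the left side is zero, even when $y$ is a Brownian motion. Coercivity requires an additional nondegenerate noise in $y$ on which neither the coefficients nor the data depend. Thus the basic probabilistic case lies outside the theory.

Under (\ref{coerc}), the first fundamental inequality bounds $\nabla p$ and $\chi$ in $L_2$ (see Zhou (1992)). The second one bounds $\nabla^2p$ and $\nabla\chi$. Dokuchaev (2006) proved it under a stronger form of (\ref{coerc}), and Dokuchaev (2011) applied it to first exit times. Remark 4.1 of the former paper points out that the stronger condition prevents approximation of degenerate equations. Du and Tang (2012) obtained the second inequality under (\ref{coerc}), with a constant depending on $\delta_0$. For recent Schauder estimates in the coercive case, see Li {\it et al} (2026).

Degenerate equations in the entire space were treated by Ma and Yong (1999) and Hu {\it et al} (2002) under structural restrictions, which were removed by Du and Zhang (2013) and Du {\it et al} (2013). There, smooth coefficients and data give smooth solutions. For bounded domains, Dokuchaev (2015) introduced generalized solutions that are defined through the probabilistic representation. To our knowledge, it has remained open whether the degenerate Dirichlet problem is well posed as a differential equation, and whether its solution has derivatives.

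We answer both questions, for semilinear equations with any degeneracy and with coefficients that are Lipschitz in $x$ and only measurable in time.
\begin{itemize}
\item In a Lipschitz domain, the problem has a unique solution, which satisfies an analog of the first fundamental inequality and represents the exit functionals (Theorems \ref{Th1} and \ref{ThRep}). The part of the boundary that the process can reach may be random and may vary irregularly in time.
\item In a $C^2$ domain with a barrier, an analog of the second fundamental inequality holds, together with gradient estimates in all $L_r$, $2\le r\le\infty$ (Theorem \ref{Th2}). This covers every uniformly nondegenerate process $y$ with bounded Lipschitz coefficients.
\item Nothing more is true. With constant coefficients and smooth data, $\nabla p$ may have no fractional derivative inside $D$ (Theorem \ref{ThSharp}). Without a barrier, $p$ may jump, but it has bounded variation when the domain, coefficients, and data are smooth (Theorem \ref{ThBV}).
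\end{itemize}

The main difficulty in Theorem \ref{Th2} is an integral of $|\nabla p|^2$ over $\p D$. In the classical proof (Ladyzhenskaya (1985)), it is absorbed by the norm of $\nabla^2p$, which can now be infinite. We compute this term and show that a weight increasing into the domain gives it the favourable sign. The main points in Theorem \ref{Th1} are the form of the boundary condition and the fact that almost no trajectory touches the boundary without crossing it.

Several ideas are borrowed. The deterministic theory is due to Fichera, Oleinik (see Oleinik and Radkevich (1973)), Kohn and Nirenberg (1967), and Stroock and Varadhan (1972), and barriers of our type are classical there; see also Freidlin (1985). The use of $\chi_k+\b_k\cdot\nabla p$ as an unknown follows Du and Zhang (2013). Boundary conditions expressed by inequalities up to the boundary appear in Carrillo (1999). Weak solutions were related to flows by Kunita (1990) and Bally and Matoussi (2001). Our commutator argument is of the type introduced by DiPerna and Lions (1989); for second order versions, see Le Bris and Lions (2008) and Punshon-Smith and Smith (2018).

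\section{Definitions}
\subsection{Spaces and classes of functions}
Let $D\subset\R^n$ be a bounded Lipschitz domain, let $T>0$, and let $1\le N\le M$. A complete probability space $(\O,\F,\P)$ carries independent Wiener processes $w_1,w_2,\ldots$. Let $\F_t$ and $\G_t$ be the completed filtrations generated by the first $N$ and the first $M$ of them, respectively.

Let $H^0=L_2(D)$, let $H^1$ be the closure of $C_0^\infty(D)$ in $W_2^1(D)$, let $H^{-1}$ be its dual, and let $H^2=W_2^2(D)\cap H^1$. The scalar product in $L_2$ is written $(\cdot,\cdot)$. The space $X^k$ consists of the $\F_t$-progressively measurable elements of $L_2([0,T]\times\O;H^k)$, and $Z^k_t=L_2(\O,\F_t;H^k)$.

For a scalar or vector function $g$, put $[g]=(|g|^2+|\nabla g|^2)^{1/2}$. We write $\|g\|_{1,r}$ for the norm of $[g]$ in $L_r(D\times\O)$ or, if $g$ depends on time, in $L_r(D\times[0,T]\times\O)$. Stochastic integrals and conditional expectations that depend on $x$ are taken in jointly measurable versions.

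\subsection{The boundary value problem}
The following condition is assumed everywhere.
\begin{condition}\label{condL}
The vector fields $f,\b_1,\ldots,\b_M:\R^n\times[0,T]\times\O\to\R^n$ and the real function $F(x,t,\o,p,q)$, $p\in\R$, $q\in\R^M$, are jointly measurable and $\F_t$-progressively measurable. The fields are bounded by $\Lambda$ and are Lipschitz in $x$ with constant $\Lambda$. Further, $F(x,t,\o,0,0)=0$, and $F$ is Lipschitz in $(p,q)$ with constant $\Lambda$.
\end{condition}
Put
\[
b=\frac12\sum_{k=1}^M\b_k\b_k^\top,\qquad \L=\sum_{i,j}b_{ij}\p_{ij}+f\cdot\nabla .
\]
Sums over $k$ run from $1$ to $M$ unless stated otherwise. We study the problem
\begin{equation}\label{eq}
\begin{aligned}
&d_tp+\Bigl(\L p+\sum_k\b_k\cdot\nabla\chi_k+F(x,t,p,q)+\xi\Bigr)dt=\sum_k\chi_k\,dw_k,\\
&q_k=\chi_k+\b_k\cdot\nabla p,\qquad \chi_k=0\ \hbox{ for }k>N,\qquad p|_{t=T}=\Psi,\qquad p|_{\p D}=0.
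\end{aligned}
\end{equation}
The matrix on the left of (\ref{coerc}) is now $\sum_{k>N}\b_k\b_k^\top$. It may have any rank, and it vanishes if $M=N$. Every bounded nonnegative matrix function on $\R^n$ with bounded second derivatives has this form, since its square root is Lipschitz (Freidlin (1985)). Terms $\lambda p+\sum_{k\le N}\bar\b_k\chi_k$ with bounded Lipschitz coefficients are also covered: take $F=\lambda p+\sum_{k\le N}\bar\b_kq_k$ and subtract $\sum_{k\le N}\bar\b_k\b_k$ from $f$.

\subsubsection*{The definition of solution}
For a Lipschitz field $\sigma$ and $\zeta\in C^2$, let
\[
\T[\sigma]\zeta=\frac12\sum_{i,j}\sigma^i\sigma^j\p_{ij}\zeta+(\dv\sigma)\,\sigma\cdot\nabla\zeta
+\frac12\Bigl((\dv\sigma)^2-\sum_{i,j}\p_i\sigma^j\p_j\sigma^i\Bigr)\zeta .
\]
Then
\begin{equation}\label{div}
\T[\sigma]\zeta=\tfrac12\dv\bigl(\sigma\dv(\sigma\zeta)-\zeta\,(\sigma\cdot\nabla)\sigma\bigr).
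\end{equation}
For smooth $\sigma$, this is checked by expanding the right side, where the second derivatives of $\sigma$ cancel. By mollification, it holds for Lipschitz $\sigma$ in the sense of distributions. Define operators with bounded coefficients by
\[
S_0\zeta=\dv(f\zeta)+\sum_k\T[\b_k]\zeta,\qquad S_k\zeta=\dv(\b_k\zeta).
\]
\begin{definition}\label{defsub}\rm
Let $O\subset\R^n$ be open. Let $p,q_1,\ldots,q_M,g$ be $\G_t$-progressively measurable processes from $L_2([0,T]\times\O;L_2(O))$, with $\sup_t\E\|p(t)\|^2_{L_2(O)}<\infty$. The pair $(p,q)$ is a {\it subsolution in $O$ with free term $g$} if
\begin{equation}\label{weak}
\begin{aligned}
(p(t_2)-p(t_1),\zeta)\ge{}&\int_{t_1}^{t_2}\Bigl((p,S_0\zeta)+\sum_k(q_k,S_k\zeta)-(g,\zeta)\Bigr)dt\\
&+\sum_k\int_{t_1}^{t_2}\bigl((q_k,\zeta)+(p,S_k\zeta)\bigr)dw_k\quad\hbox{a.s.}
\end{aligned}
\end{equation}
for all $t_1\le t_2$ and all nonnegative $\zeta\in C_0^\infty(O)$. If equality always holds, we say that $(p,q)$ {\it satisfies the equation in $O$} with free term $g$.
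\end{definition}
\begin{definition}\label{defsol}\rm
An $\F_t$-progressively measurable pair $(p,q)$ is a {\it solution} of (\ref{eq}) if
\begin{itemize}
\item[(a)] it satisfies the equation in $D$ with free term $F(\cdot,p,q)+\xi$, and $p(T)=\Psi$;
\item[(b)] there is a subsolution $(P,Q)$ in $\R^n$, with some free term, such that, for every $t$, we have $|p(t)|\le P(t)$ a.e. in $D\times\O$ and $P(t)=0$ a.e. outside $D\times\O$.
\end{itemize}
\end{definition}

Let us explain (a). The integrand at $dw_k$ is the value on $\zeta$ of the distribution $\chi_k=q_k-\b_k\cdot\nabla p$. It is the density of the covariation of $(p,\zeta)$ with $w_k$, so it vanishes for $k>N$ by independence. If $p\in X^1$, then (\ref{div}) gives
\[
(p,S_0\zeta)+\sum_k(q_k,S_k\zeta)=-\Bigl(\L p+\sum_k\b_k\cdot\nabla\chi_k,\zeta\Bigr),
\]
and (a) is the usual meaning of (\ref{eq}) as an equation in $H^{-1}$.

Requirement (b) is the boundary condition. It selects by itself the part of $\p D$ where a value can be prescribed. For instance, let $D=(0,1)$, $f=1$, and $\b_k=0$. A subsolution satisfies $P_t+P_x+g\ge0$, so it may jump up at $x=0$ but cannot jump down at $x=1$. Hence (b) prescribes the zero value at $x=1$ only.

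\section{Review of the existence theorem for coercive equations}
We use the following standard result; see, e.g., Du and Meng (2010).
\begin{lemma}\label{lemAbs}
Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces. Let $A(t):V\to V'$ and $B_k(t):H\to V'$, $k\le N$, be uniformly bounded $\F_t$-progressively measurable linear operators. Assume that, for some $c>0$,
\[
2\Bigl\langle Av+\sum_{k\le N}B_kh_k,v\Bigr\rangle-\sum_{k\le N}\|h_k\|_H^2\le-c^{-1}\|v\|_V^2+c\|v\|_H^2\qquad\forall\, v\in V,\ h_k\in H.
\]
Let $g\in L_2([0,T]\times\O;V')$ be progressively measurable, and let $\Psi\in L_2(\O,\F_T;H)$. Then the problem
\[
dp+\Bigl(Ap+\sum_{k\le N}B_k\chi_k+g\Bigr)dt=\sum_{k\le N}\chi_k\,dw_k,\qquad p(T)=\Psi,
\]
has a unique adapted solution with $p\in L_2([0,T]\times\O;V)\cap L_2(\O;C([0,T];H))$ and $\chi_k\in L_2([0,T]\times\O;H)$.
\end{lemma}
Maximizing over $h_k$ puts the assumption in its usual form, with $2\langle Av,v\rangle+\sum_{k\le N}\|B_k^*v\|^2_H$ on the left. Under (\ref{coerc}), the lemma applies to (\ref{intro}) with $V=H^1$ and $H=H^0$.

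\section{The main results: fundamental inequalities without coercivity}
\begin{theorem}\label{Th1}
Let $\xi\in X^0$ and $\Psi\in Z_T^0$.
\begin{itemize}
\item[(i)] Problem (\ref{eq}) has a unique solution, and
\begin{equation}\label{FI1}
\sup_t\|p(t)\|_{Z_T^0}+\sum_k\|q_k\|_{X^0}\le c\bigl(\|\xi\|_{X^0}+\|\Psi\|_{Z^0_T}\bigr),
\end{equation}
where $c=c(n,M,T,\Lambda)$. The same estimate holds for the difference of two solutions in terms of the differences of their data $\xi,\Psi$.
\item[(ii)] If $p\in X^1$, then (b) in Definition \ref{defsol} follows from (a).
\end{itemize}
\end{theorem}
By (ii), our solution is the usual one for coercive equations.

When $\p D$ is of class $C^2$, we fix a function $\psi\in C^2(\R^n)$ that equals the signed distance to $\p D$ near $\p D$, is positive in $D$, and is negative outside $\bar D$.
\begin{condition}\label{condB}
The boundary $\p D$ is of class $C^2$, and there are $K_0,\delta>0$ such that
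\[
K_0\sum_k(\b_k\cdot\nabla\psi)^2-\L\psi\ge\delta\qquad\hbox{on }\p D\times[0,T]\times\O .
\]
\end{condition}
Let ${\cal P}=(n,M,D,T,\Lambda,K_0,\delta)$.
\begin{theorem}\label{Th2}
Assume that Condition \ref{condB} holds and that
\[
|F(x,t,p,q)-F(x',t,p,q)|\le\Lambda|x-x'|(|p|+|q|).
\]
Let $\xi\in X^0$, $\|\xi\|_{1,2}<\infty$, and $\Psi\in Z_T^1$. Then $p(t)\in Z^1_t$ for all $t$, $\chi_k\in X^0$, and
\begin{equation}\label{FI2}
\sup_t\|p(t)\|_{1,2}+\sum_{k\le N}\|\chi_k+\b_k\cdot\nabla p\|_{1,2}+\sum_{k>N}\|\b_k\cdot\nabla p\|_{1,2}
\le c\bigl(\|\xi\|_{1,2}+\|\Psi\|_{1,2}\bigr).
\end{equation}
In addition,
\begin{equation}\label{Lr}
\sup_t\|p(t)\|_{1,r}\le c\bigl(\|\xi\|_{1,r}+\|\Psi\|_{1,r}\bigr),\qquad 2\le r\le\infty.
\end{equation}
The constant $c$ depends on ${\cal P}$ only.
\end{theorem}
Estimate (\ref{FI2}) is the degenerate form of the second fundamental inequality. Under (\ref{coerc}), its left side controls $\nabla^2p$ and $\nabla\chi$. The free term need not vanish on $\p D$.

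\subsubsection*{On the barrier condition and optimality}
Condition \ref{condB} says that the barrier $1-e^{-2K_0\psi}$ is a strict supersolution for $\L$ on $\p D$. It restricts the process $y$, and says nothing about the matrix in (\ref{coerc}). It holds whenever $\nabla\psi^\top b\nabla\psi$ is bounded away from zero on $\p D$. It also holds if $\p D$ has positive principal curvatures, $f=0$, and the trace of $b$ is bounded away from zero; here $b$ may have rank one.

The next theorem shows that one derivative of $p$ is the exact limit. In particular, the two summands in $\chi_k+\b_k\cdot\nabla p$ cannot be separated in (\ref{FI2}).
\begin{theorem}\label{ThSharp}
Let $n=N=M=1$, $D=(0,1)$, $\b_1=1$, and $f=F=\xi=0$. Let $\Psi_0\in C_0^\infty(D)$ be nonnegative and not identically zero. There is a bounded $\F_T$-measurable variable $\vartheta$ such that, for $\Psi=\vartheta\Psi_0$ and each $t<T$, with positive probability $p(\cdot,t)$ belongs to none of the spaces $W^{1+\alpha}_{1,\rm loc}(D)$, $\alpha>0$.
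\end{theorem}
Condition \ref{condB} cannot be omitted from Theorem \ref{Th2}, although we do not claim that it is necessary.
\begin{example}\rm
Let $D=\{1<|x|<2\}\subset\R^2$, $f=(1,0)^\top$, $\b_k=0$, $F=0$, $\xi=1$, and $\Psi=0$. By (\ref{FK}) below, $p$ is the minimum of $T-t$ and the distance to $\p D$ in the direction $f$. It jumps across the line $x_2=1$ for small negative $x_1$.
\end{example}
For smooth coefficients, the singularities are no worse than this.
\begin{theorem}\label{ThBV}
Let $\p D$ be of class $C^2$, let $F=0$, and let $f,\b_k$ have uniformly bounded derivatives in $x$ up to order three. Let $\xi$ and $\Psi$ be bounded and uniformly Lipschitz in $x$. Then $\sup_t\E\|p(t)\|_{BV(D)}<\infty$.
\end{theorem}

\section{Some applications}
Let $y=y^{x,s}$ solve
\begin{equation}\label{sde}
dy_t=f(y_t,t)\,dt+\sum_k\b_k(y_t,t)\,dw_k(t),\qquad y_s=x,
\end{equation}
and let $\tau=\inf\{t\in[s,T]:y_t\notin D\}$, where $\inf\emptyset=\infty$.
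\begin{theorem}\label{ThRep}
Let $(p,q)$ be the solution from Theorem \ref{Th1}, and let $g=F(\cdot,p,q)+\xi$. For every $s$ and a.e. $x\in D$, almost surely,
\begin{gather}
\Psi(y_T)\Ind_{\{\tau>T\}}+\int_s^{\tau\wedge T}g(y_t,t)\,dt=p(x,s)+\sum_k\int_s^{\tau\wedge T}q_k(y_t,t)\,dw_k(t),\label{path}\\
p(x,s)=\E\Bigl\{\Psi(y_T)\Ind_{\{\tau>T\}}+\int_s^{\tau\wedge T}g(y_t,t)\,dt\,\Big|\,\F_s\Bigr\}.\label{FK}
\end{gather}
\end{theorem}
For example, let $M=N=n$, let $f$, $F$, and $\xi$ vanish, and let the matrix $\b=(\b_1,\ldots,\b_n)$ have a bounded inverse. Then $y$ describes prices in a complete market with path dependent volatility. By (\ref{path}), the portfolio $(\b^\top)^{-1}q$ replicates the barrier option with payoff $\Psi(y_T)\Ind_{\{\tau>T\}}$. If $\Psi\in Z^1_T$, this portfolio has a square integrable derivative in $x$ by Theorem \ref{Th2}, although $\nabla p$ may have none.

The second application justifies the approximation discussed in Remark 4.1 of Dokuchaev (2006). For $0<\e\le1$, append to $\b_1,\ldots,\b_M$ the $n$ coordinate vectors multiplied by $\sqrt{2\e}$. This replaces $\L$ by $\L+\e\Delta$ and makes (\ref{eq}) coercive. Let $(p^\e,q^\e)$ be the corresponding solution.
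\begin{theorem}\label{ThVisc}
(i) Under the assumptions of Theorem \ref{Th1} with $F=0$, we have $p^\e(t)\to p(t)$ in $Z^0_T$ as $\e\to0$, for every $t$.

(ii) Under the assumptions of Theorem \ref{Th2},
\[
\sup_t\|p^\e(t)-p(t)\|_{Z_T^0}+\sum_{k\le M}\|q_k^\e-q_k\|_{X^0}\le c({\cal P})\sqrt\e\,\bigl(\|\xi\|_{1,2}+\|\Psi\|_{1,2}\bigr).
\]
\end{theorem}
The remaining sections contain the proofs.

\section{Auxiliary facts for the characteristic process}
Fix $s$ and write $y_t(x)=y_t^{x,s}$. Since the coefficients are uniformly Lipschitz, there is a version continuous in $(t,x)$ such that each $y_t$ is a homeomorphism of $\R^n$ (Kunita (1990), Section 4.5). Fix bounded measurable versions of the derivatives of the coefficients, and define $J_t(x)>0$ by
\[
dJ_t=J_t\,(S_01)(y_t)\,dt+\sum_kJ_t\,(\dv\b_k)(y_t)\,dw_k,\qquad J_s=1.
\]
By the Ito formula, for $\zeta\in C_0^\infty(\R^n)$,
\begin{equation}\label{Jzeta}
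d\bigl(J_t\zeta(y_t)\bigr)=J_t\,(S_0\zeta)(y_t)\,dt+\sum_kJ_t\,(S_k\zeta)(y_t)\,dw_k.
\end{equation}
The processes $\log J_t(x)$ and $\log|y_t(x)-y_t(x')|$ have bounded Ito coefficients. Hence all moments of
\[
J^*(x)=\sup_tJ_t(x),\qquad \sup_tJ_t(x)^{-1},\qquad \Theta(x,x')=\sup_t\frac{|x-x'|}{|y_t(x)-y_t(x')|}
\]
are bounded uniformly in $x\ne x'$. Also, $\sup_t|y_t(x)-x|$ has Gaussian tails, uniformly in $x$.

\subsection{Change of variables}
\begin{lemma}\label{lemJ}
For each $t$, almost surely, $\int g(y_t(x))J_t(x)\,dx=\int g(x)\,dx$ for all Borel $g\ge0$.
\end{lemma}
{\it Proof.} Mollify the coefficients in $x$, and let $y^j,J^j$ be the corresponding processes. Then $y^j_t$ is a diffeomorphism, and $J_t^j=\det\nabla y_t^j$ by the Ito formula. So the assertion holds for $y^j,J^j$. For a ball $B$ and a random function $g$, the Cauchy inequality gives
\begin{equation}\label{pull}
\E\int_B|g(y_t^j(x),\o)|\,dx\le\Bigl(\E\int_B\frac{dx}{J^j_t}\Bigr)^{1/2}\|g\|_{L_2(\R^n\times\O)}\le c_B\|g\|_{L_2(\R^n\times\O)}.
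\end{equation}
We have $y^j_t\to y_t$ in measure on $B\times\O$. Therefore the final bound in (\ref{pull}) holds for $y_t$, first for $g$ continuous in $x$ and then for all $g$.

Approximating $g$ by functions continuous in $x$, we deduce that $g^j(y_t^j)\to g(y_t)$ in measure whenever $g^j\to g$ boundedly and a.e. Apply this to the derivatives of the coefficients. It follows that $\log J_t^j\to\log J_t$ in $L_2(B\times\O)$, and then $J_t^j\to J_t$ in the same space by the moment bounds. The Gaussian tails allow us to pass to the limit in the asserted identity for each continuous compactly supported $g$. A countable family of such functions determines a measure. $\Box$

\medskip
In particular, $g(y_t,t)$ is defined a.e. for a random field $g$ defined a.e., and
\begin{equation}\label{iso}
\int_{\R^n}\E\int_s^TJ_t\,|g(y_t,t)|^2\,dt\,dx=\E\int_s^T\|g(t)\|^2_{L_2(\R^n)}\,dt .
\end{equation}

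\subsection{Subsolutions along trajectories}
\begin{lemma}\label{lemChar}
Let $(p,q)$ be a subsolution in $O$ with free term $g$, all extended by zero outside $O$. Let $s\le t_1<t_2\le T$. For a.e. $x$, almost surely on the event that $y_t\in O$ for all $t\in[t_1,t_2]$,
\begin{equation}\label{along}
p(y_{t_2},t_2)-p(y_{t_1},t_1)\ge-\int_{t_1}^{t_2}g(y_t,t)\,dt+\sum_k\int_{t_1}^{t_2}q_k(y_t,t)\,dw_k .
\end{equation}
If $(p,q)$ satisfies the equation in $O$, then equality holds.
\end{lemma}
{\it Proof.} Let $\zeta\ge0$ be a smooth function with unit integral and support in the unit ball. Put $\zeta_z(x)=h^{-n}\zeta((x-z)/h)$ and $p^h(z,t)=(p(t),\zeta_z)$, and define $q^h,g^h$ in the same way. Let $A(z,t)$ be the left side of (\ref{weak}) minus the right side, for the interval $[t_1,t]$ and the test function $\zeta_z$. Put $A=0$ for $t\le t_1$, and let
\[
A^\kappa(z,t)=\kappa^{-1}\int_{t-\kappa}^tA(z,u)\,du .
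\]
If $\dist(z,\R^n\setminus O)>h$, then $\p_tA^\kappa\ge0$ and $A^\kappa\le A$.

The field $p^h-A+A^\kappa$ is an Ito process with values in $W_2^j(\R^n)$ for every $j$. Apply the Ito--Wentzell formula (Rozovskii (1990), Chapter 1) to its composition with $y_t$. On the event that the trajectory stays at a distance greater than $h$ from $\R^n\setminus O$ during $[t_1,t_2]$, discard the term $\p_tA^\kappa$ and use $A^\kappa\le A$ at time $t_2$. As $\kappa\to0$, we have $A^\kappa\to A$ in $L_2([0,T]\times\O;W^j_2(\R^n))$. On that event we obtain
\begin{equation}\label{moll}
p^h(y_{t_2},t_2)-p^h(y_{t_1},t_1)\ge\int_{t_1}^{t_2}(R_0-g^h)(y_t,t)\,dt+\sum_k\int_{t_1}^{t_2}(q_k^h+R_k)(y_t,t)\,dw_k .
\end{equation}
Here, with $\hat f=f-f(z)$ and $\hat\b_k=\b_k-\b_k(z)$,
\[
R_0(z)=\Bigl(p,\dv(\hat f\zeta_z)+\sum_k\T[\hat\b_k]\zeta_z\Bigr)+\sum_k\bigl(q_k,\dv(\hat\b_k\zeta_z)\bigr),
\qquad R_k(z)=\bigl(p,\dv(\hat\b_k\zeta_z)\bigr).
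\]
To get these expressions, use $\nabla_z\zeta_z=-\nabla_x\zeta_z$ and the identity
\[
\T[\sigma]\zeta-\dv\bigl(\sigma\,(\sigma_0\cdot\nabla\zeta)\bigr)+\tfrac12(\sigma_0\cdot\nabla)^2\zeta=\T[\sigma-\sigma_0]\zeta,
\]
valid for a constant vector $\sigma_0$.

Every kernel paired with $p$ or $q_k$ in $R_0,R_k$ is supported in the ball $B_h(z)$. It is bounded by $ch^{-n}$, since $|\hat f|,|\hat\b_k|\le\Lambda h$ there. Its integral is zero, by (\ref{div}). Consequently,
\[
|R_0(z)|+\sum_k|R_k(z)|\le ch^{-n}\int_{B_h(z)}\bigl(|p(x)-p(z)|+|q(x)-q(z)|\bigr)dx,
\]
and the right side tends to zero in $L_2(\R^n\times[0,T]\times\O)$ as $h\to0$.

Now use (\ref{iso}) and the fact that $\inf_tJ_t>0$. Along a subsequence, for a.e. $x$, the integrands in (\ref{moll}) converge to those in (\ref{along}) in $L_2(t_1,t_2)$ in probability. The left sides converge by Lemma \ref{lemJ}. This proves (\ref{along}). For the last assertion, apply it also to $(-p,-q)$. $\Box$

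\subsection{Crossing of the boundary}
\begin{lemma}\label{lemCross}
For a.e. $(x,\o)\in D\times\O$, either $\tau=\infty$, or $\tau<T$ and there are rational $t_j\downarrow\tau$ with $y_{t_j}\notin\bar D$.
\end{lemma}
{\it Proof.} Fix $t\in(s,T]$. Let $\Gamma$ be the set of $(x,\o)\in D\times\O$ whose trajectory on $[s,t]$ stays in $\bar D$ and meets $\p D$. It suffices to prove that $\Gamma$ is a null set and to apply this for rational $t$ and for $t=T$.

Let $x$ belong to the section $\Gamma_\o$, and let $h>0$ be small. Choose a rational $u\in[s,t]$ with $\dist(y_u(x),\p D)<h/2$. Since $D$ is Lipschitz, the set $B_h(y_u(x))\setminus\bar D$ has measure at least $c_1h^n$, where $c_1=c_1(D)>0$. If $y_u(x')$ lies in this set, then $x'\notin\Gamma_\o$ and $|x-x'|\le h\Theta(x,x')$. By Lemma \ref{lemJ}, for any $\ell>1$,
\[
c_1\le h^{-n}\int_{B_{\ell h}(x)\setminus\Gamma_\o}J^*(x')\,dx'
+h\int_{|x'-x|>\ell h}\frac{J^*(x')\,\Theta(x,x')^{n+1}}{|x-x'|^{n+1}}\,dx'.
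\]
By the Lebesgue differentiation theorem, the first term tends to zero as $h\to0$ for a.e. $x\in\Gamma_\o$. The second term has expectation at most $c/\ell$, uniformly in $x$ and $h$. Fatou's lemma shows that the measure of $\Gamma$ is at most $c'/\ell$. Since $\ell$ is arbitrary, $\Gamma$ is null. $\Box$

\section{The proof of Theorems \ref{Th1} and \ref{ThRep}}
{\it Step 1: representation.} Let a $\G_t$-progressively measurable pair $(p,q)$ satisfy the equation in $D$ with free term $g\in X^0$, and let $p(T)=\Psi\in Z_T^0$. Assume that either (b) of Definition \ref{defsol} holds or $p\in X^1$. We prove (\ref{path}) and (\ref{FK}).

Extend $g,q$ by zero and consider the continuous process
\[
Y_t=p(x,s)-\int_s^tg(y_u,u)\,du+\sum_k\int_s^tq_k(y_u,u)\,dw_k(u).
\]
By Lemma \ref{lemChar}, for each $t$ we have $Y_t=p(y_t,t)$ a.e. on $\{t<\tau\}$. This gives (\ref{path}) on $\{\tau>T\}$. By Lemma \ref{lemCross}, it remains to show that $Y_\tau=0$ on $\{\tau<T\}$.

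Suppose that (b) holds, and let $g'$ be the free term of $(P,Q)$. Take $t_j\downarrow\tau$ from Lemma \ref{lemCross} and rational $u_j\uparrow\tau$. Then $P(y_{t_j},t_j)=0$. Lemma \ref{lemChar} with $O=\R^n$, applied to all pairs of rational times, gives
\[
|Y_{u_j}|\le P(y_{u_j},u_j)\le\int_{u_j}^{t_j}g'(y_t,t)\,dt-\sum_k\int_{u_j}^{t_j}Q_k(y_t,t)\,dw_k\longrightarrow0 .
\]

Suppose instead that $p\in X^1$. Hardy's inequality in a Lipschitz domain states that $\|v/\dist(\cdot,\p D)\|_{H^0}\le c\|v\|_{H^1}$ for $v\in H^1$. Together with (\ref{iso}), it gives
\[
\int_s^\tau\frac{Y_t^2\,dt}{\dist(y_t,\p D)^2}<\infty\qquad\hbox{a.e. on }\{\tau<T\}.
\]
The coefficients of (\ref{sde}) are bounded. By a time change and L\'evy's modulus of continuity, $|y_{\tau-h}-y_\tau|^2\le c(x,\o)\,h\log(1/h)$ for small $h$. Since $1/(h\log(1/h))$ is not integrable at zero, we again get $Y_\tau=0$.

Thus (\ref{path}) holds. Its stochastic integral is a martingale for a.e. $x$, because
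\[
\E\Bigl(\int_s^T|q(y_t,t)|^2dt\Bigr)^{1/2}\le\Bigl(\E\sup_tJ_t^{-1}\Bigr)^{1/2}\Bigl(\E\int_s^TJ_t|q(y_t,t)|^2dt\Bigr)^{1/2}<\infty .
\]
We obtain (\ref{FK}) with $\G_s$ in place of $\F_s$. The functional in (\ref{FK}) is determined by $\F_T$ and the increments of $w_{N+1},\ldots,w_M$ after time $s$. Hence $\G_s$ can be replaced by $\F_s$.

Formula (\ref{FK}) shows that $g$ and $\Psi$ determine $p$, and that $p$ is $\F_t$-adapted. The covariations of $(p,\zeta)$ with $w_k$ then determine $q$. They are $\F_t$-adapted for $k\le N$ and vanish for $k>N$. So $(p,q)$ has an $\F_t$-progressively measurable version.

\medskip
{\it Step 2: existence for $F=0$.} First let the free term $g$ and $\Psi$ be bounded and nonnegative, and extend them by zero. Use the flow with $s=0$. For $x\in\R^n$ and $j\ge1$, let $(Y,Z)$ solve the scalar backward equation
\[
dY_t=\bigl(j\Ind_{\{y_t\notin D\}}Y_t-g(y_t,t)\bigr)dt+\sum_kZ_{k,t}\,dw_k,\qquad Y_T=\Psi(y_T),
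\]
in the filtration $\G_t$. If $l(t,u)$ is the time spent by $y$ outside $D$ during $[t,u]$, then
\begin{equation}\label{pen}
Y_t=\E\Bigl\{e^{-jl(t,T)}\Psi(y_T)+\int_t^Te^{-jl(t,u)}g(y_u,u)\,du\,\Big|\,\G_t\Bigr\}.
\end{equation}
Thus $Y$ is bounded, nonnegative, and decreasing in $j$, and $Y_t\to0$ on $\{y_t\notin\bar D\}$ as $j\to\infty$. Put $p^j(t)=Y_t\circ y_t^{-1}$ and $q^j(t)=Z_t\circ y_t^{-1}$.

For $\mu\ge\mu_0(n,M,\Lambda)$, the drift of $e^{\mu t}J_tY_t^2$ is at least
\[
e^{\mu t}J_t\bigl((\mu-c)Y^2-c|Y||Z|+|Z|^2-2Yg\bigr)\ge e^{\mu t}J_t\bigl(Y^2+\tfrac12|Z|^2-2\mu^{-1}g^2\bigr).
\]
Take expectations, integrate in $x$, and use Lemma \ref{lemJ}. With $\|g\|_\mu^2=\E\int_0^Te^{\mu t}\|g(t)\|^2_{L_2}dt$, we find that $(p,q)=(p^j,q^j)$ satisfies
\begin{equation}\label{mu}
\sup_te^{\mu t}\E\|p(t)\|_{L_2}^2+\|p\|_\mu^2+\|q\|_\mu^2\le c\bigl(e^{\mu T}\|\Psi\|^2_{Z^0_T}+\mu^{-1}\|g\|_\mu^2\bigr)
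\end{equation}
with an absolute constant $c$.

Next, apply the Ito formula to the product of $Y_t$ and (\ref{Jzeta}), and integrate in $x$. The stochastic Fubini theorem applies, by the moment bounds and because the probability that $y(x)$ meets the support of $\zeta$ has Gaussian decay in $x$. By Lemma \ref{lemJ}, the pair $(p^j,q^j)$ satisfies the equation in $\R^n$ with free term $g-j\Ind_{\R^n\setminus D}\,p^j$. So, with free term $g$, it satisfies the equation in $D$ and is a subsolution in $\R^n$.

As $j\to\infty$, the functions $p^j(t)$ decrease to a limit $p(t)\ge0$ that vanishes a.e. outside $D$. A subsequence of $q^j$ converges weakly to some $q$. The right side of (\ref{weak}) is a continuous affine map of $(p,q)$ into $L_2(\O)$. Hence the equation in $D$, the inequality in $\R^n$, and (\ref{mu}) pass to the limit.

The same passage to the limit, applied to increasing truncations of the data, removes the boundedness assumption. For data of either sign, subtract the solutions for the positive and negative parts; their sum serves as $(P,Q)$. By Step 1, the resulting pair is the unique solution for $F=0$. It depends linearly on the data and satisfies (\ref{mu}) with another absolute constant.

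\medskip
{\it Step 3: general $F$.} Map a pair $(\bar p,\bar q)$ to the solution from Step 2 with $g=F(\cdot,\bar p,\bar q)+\xi$. By (\ref{mu}), this map is a contraction in $\|\cdot\|_\mu$ for large $\mu$. This gives existence and uniqueness. Apply (\ref{mu}) to a solution, or to a difference of solutions, and absorb the term with $F$. This proves (i).

A pair as in (ii) coincides, by Step 1, with the solution from Step 2 that has the same free term and terminal value. So it satisfies (b). Theorem \ref{ThRep} follows from Step 1. $\Box$

\section{The proof of Theorem \ref{Th2}}
In this section, constants $c$ depend on ${\cal P}$ only. Fix $r\in[2,\infty)$ and $\alpha>0$. For $a\in\R$ and $v\in\R^{n+1}$, let
\[
m(a)=\Bigl(\frac{a^2}{1+\alpha a^2}\Bigr)^{(r-2)/2},\qquad \Phi(v)=\int_0^{|v|}m(a)a\,da,
\]
with $m=1$ for $r=2$. The function $\Phi$ is of class $C^2$, its Hessian is bounded, and $\Phi(v)\uparrow|v|^r/r$ as $\alpha\downarrow0$. For $a>0$, the function $m(a)$ is nondecreasing and $m(a)a^{2-r}$ is nonincreasing. Hence, writing $m$ for $m(|v|)$, we have
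\begin{equation}\label{Phi}
\Phi'(v)=mv,\qquad\Phi''(v)\ge mI,\qquad 2\Phi(v)\le m|v|^2\le r\Phi(v).
\end{equation}

Let $\rho=e^{K\psi}$, where $K>0$ will be chosen below. Number the coordinates in $\R^{n+1}$ from $0$ to $n$. For $p\in H^2$ and $\chi_k\in H^1$, put
\begin{gather*}
v=\rho\,(p,\nabla p),\qquad\eta_k=\rho\,(\chi_k,\nabla\chi_k),\qquad q_k=\chi_k+\b_k\cdot\nabla p,\\
G=\L p+\sum_k\b_k\cdot\nabla\chi_k,\qquad U(p)=\sum_{l=1}^n\p_l\bigl(\rho\,\Phi'_l(v)\bigr)-\rho\,\Phi'_0(v).
\end{gather*}
Here $(p,\nabla p)$ denotes a vector in $\R^{n+1}$. On $\p D$, let $e=\nabla\psi$ be the inner normal, and put $a=e\cdot\nabla p$ and $\nu_k=e\cdot\b_k$. There we have $v=(0,ae)$ and $q_k=a\nu_k$. For $g\in W^1_2(D)$, integration by parts gives
\begin{equation}\label{parts}
\int_DU(p)\,g\,dx=-\int_{\p D}mag\,dS-\int_D\rho\,\Phi'(v)\cdot(g,\nabla g)\,dx .
\end{equation}

\subsection{An estimate for fixed $(t,\o)$}
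\begin{lemma}\label{lemKey}
Under Condition \ref{condB}, there is $K=K({\cal P})$ such that, for all $p\in H^2$ and $\chi_k\in H^1$,
\begin{equation}\label{key}
\int_D\Bigl(U(p)G+\frac12\sum_k\eta_k^\top\Phi''(v)\eta_k\Bigr)dx
\ge\int_Dm\bigl(c^{-1}[q]^2-c|v|^2\bigr)dx+\int_{\p D}ma^2\Bigl(\frac\delta4+\Lambda|\nu|\Bigr)dS .
\end{equation}
The constants do not depend on $r$ and $\alpha$.
\end{lemma}
{\it Proof.} Both sides are continuous in $p\in H^2$ and $\chi_k\in H^1$. So we may assume that $\chi_k\in C_0^\infty(D)$ and that $p\in C^2(\bar D)$ vanishes on $\p D$. Such $p$ are dense in $H^2$, by local flattening, odd reflection, and mollification. We also assume for now that $f$ and $\b_k$ are smooth.

\medskip
{\it Step 1: the interior terms.} In this step, let $p$ be any function from $C^3(\bar D)$. Put
\[
z_k=\eta_k+(\b_k\cdot\nabla)v,\qquad V=\Phi(v),\qquad\kappa_k=\Phi'(v)\cdot\eta_k .
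\]
Then $|z_k-\rho\,(q_k,\nabla q_k)|\le c|v|$. Differentiation gives
\[
\p_lG=\L\p_lp+\sum_k\b_k\cdot\nabla\p_l\chi_k+\sum_k\p_l\b_k\cdot\bigl(\nabla^2p\,\b_k+\nabla\chi_k\bigr)+\p_lf\cdot\nabla p .
\]
Also, for any functions $u,u_k$,
\[
\L(\rho u)+\sum_k\b_k\cdot\nabla(\rho u_k)=\rho\Bigl(\L u+\sum_k\b_k\cdot\nabla u_k\Bigr)+u\L\rho+\sum_k(\b_k\cdot\nabla\rho)(u_k+\b_k\cdot\nabla u).
\]
These two formulas show that
\[
\rho\,(G,\nabla G)=\L v+\sum_k(\b_k\cdot\nabla)\eta_k+R,\qquad |R|\le c(|v|+|z|),
\]
where $R$ contains no third derivatives of $p$. By the chain rule,
\[
-\rho\,\Phi'\cdot(G,\nabla G)+\frac12\sum_k\eta_k^\top\Phi''\eta_k
=\frac12\sum_kz_k^\top\Phi''z_k-\Phi'\cdot R-\Bigl(\L V+\sum_k\b_k\cdot\nabla\kappa_k\Bigr).
\]
Since $\kappa_k+\b_k\cdot\nabla V=\Phi'\cdot z_k$, the last bracket equals
\[
S_0V+\sum_kS_k\kappa_k-\sum_k(\dv\b_k)\,\Phi'\cdot z_k-V\,S_01 .
\]
Its first two terms are divergences, by (\ref{div}).

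Integrate over $D$, using the divergence theorem for these terms and integration by parts for the term with $\nabla G$. The resulting identity contains derivatives of $p$ up to order two only, so it extends to $p\in C^2(\bar D)$. When $p$ vanishes on $\p D$, it says that the left side of (\ref{key}) equals $\int_D{\cal I}\,dx+\int_{\p D}{\cal B}\,dS$, where
\begin{align*}
{\cal I}&=\frac12\sum_kz_k^\top\Phi''z_k-\Phi'\cdot R+\sum_k(\dv\b_k)\,\Phi'\cdot z_k+V\,S_01,\\
{\cal B}&=-maG+Vf\cdot e+\frac12\sum_k\Bigl(\nu_k\,\b_k\cdot\nabla V+V\nu_k\dv\b_k-V\,e\cdot(\b_k\cdot\nabla)\b_k\Bigr).
\end{align*}
By (\ref{Phi}) and Young's inequality,
\begin{equation}\label{int}
{\cal I}\ge m\bigl(c^{-1}[q]^2-c|v|^2\bigr).
\end{equation}
The constants in this step depend also on $K$.

\medskip
{\it Step 2: the boundary terms.} On $\p D$, write $\b_k=\nu_ke+\theta_k$, where $\theta_k$ is tangential, and let $p_{ee}=e^\top\nabla^2p\,e$. Differentiating $\nabla p=a\nabla\psi$ along $\theta_k$, we get
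\[
\nabla^2p\,\theta_k=(\theta_k\cdot\nabla a)\,e+a\,\nabla^2\psi\,\theta_k .
\]
On $\p D$ we have $\nabla^2\psi\,e=0$ and $\nabla\rho=Ke$. Hence
\[
G=a\L\psi+\sum_k\Bigl(\frac12\nu_k^2p_{ee}+\nu_k\,\theta_k\cdot\nabla a\Bigr),\qquad
\b_k\cdot\nabla V=ma\bigl(\nu_kp_{ee}+\theta_k\cdot\nabla a+K\nu_ka\bigr).
\]
The terms with $p_{ee}$ cancel in ${\cal B}$. Since $ma\,\theta_k\cdot\nabla a=\theta_k\cdot\nabla V$, we obtain
\[
{\cal B}=ma^2\Bigl(\frac K2|\nu|^2-\L\psi\Bigr)+Vf\cdot e
+\frac12\sum_k\Bigl(-\nu_k\,\theta_k\cdot\nabla V+V\nu_k\dv\b_k-V\,e\cdot(\b_k\cdot\nabla)\b_k\Bigr).
\]
Integration by parts on $\p D$ replaces $-\nu_k\,\theta_k\cdot\nabla V$ by $V(\theta_k\cdot\nabla\nu_k+\nu_k\dv_{\p D}\theta_k)$. Furthermore,
\[
\theta_k\cdot\nabla\nu_k-e\cdot(\b_k\cdot\nabla)\b_k=\b_k^\top\nabla^2\psi\,\b_k-\nu_k\,e\cdot(e\cdot\nabla)\b_k .
\]
Thus the coefficient of $V$ becomes $\L\psi$ plus terms that contain a factor $\nu_k$. Using $0\le V\le ma^2/2$, we arrive at
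\begin{equation}\label{bdry}
\int_{\p D}{\cal B}\,dS\ge\int_{\p D}\Bigl(-(ma^2-V)\L\psi+ma^2\Bigl(\frac K2|\nu|^2-c_0|\nu|\Bigr)\Bigr)dS,
\end{equation}
where $c_0=c_0(n,M,D,\Lambda)$ does not depend on $K$.

\medskip
{\it Step 3: the choice of $K$.} The lower bound for the left side of (\ref{key}) given by (\ref{int}) and (\ref{bdry}) extends to Lipschitz coefficients. Indeed, their mollifications converge uniformly, and the gradients converge boundedly and a.e.

By Condition \ref{condB} and the inequalities $ma^2/2\le ma^2-V\le ma^2$, the integrand on the right of (\ref{bdry}) is at least
\[
ma^2\Bigl(\frac\delta2+\Bigl(\frac K2-K_0\Bigr)|\nu|^2-c_0|\nu|\Bigr).
\]
The choice $K=2K_0+2(c_0+\Lambda)^2/\delta$ gives (\ref{key}). $\Box$

\subsection{Approximation by coercive equations}
Increase $K_0$, if necessary, so that $2K_0\ge\max_{\p D}|\Delta\psi|$. Then the enlarged family of $M+n$ fields that defines $p^\e$ satisfies Condition \ref{condB} with the same $K_0$ and $\delta$. So Lemma \ref{lemKey} applies to this family uniformly in $\e\le1$. The new components of $q$ are $q_{M+i}=\sqrt{2\e}\,\p_ip$.

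\medskip
{\it Step 1: regularity for fixed $\e$.} Equip $H^1$ with the norm $\|\rho\,[p]\|_{H^0}$. For $r=2$, the operator $U(p)=\dv(\rho^2\nabla p)-\rho^2p$ is an isomorphism of $H^2$ onto $H^0$, because $\p D$ is of class $C^2$. Thus $H^2\subset H^1\subset H^0$ is a Gelfand triple with the pairing $\langle g,p\rangle=-\int_DU(p)g\,dx$.

Take $r=2$ and $\chi_k=0$ for $k>N$ in (\ref{key}). Since $[q]^2\ge2\e|\nabla^2p|^2$, we get the assumption of Lemma \ref{lemAbs} in this triple. Apply that lemma with the free term $F(\cdot,p^\e,q^\e)+\xi\in X^0$. By Theorem \ref{Th1}, the resulting solution is $p^\e$. Hence $p^\e\in X^2\cap L_2(\O;C([0,T];H^1))$ and $\chi^\e_k\in X^1$.

\medskip
{\it Step 2: estimates uniform in $\e$.} We omit the index $\e$ in this step. Let ${\cal E}(t)=\E\int_D\Phi(v(t))\,dx$. We claim that
\begin{equation}\label{ito}
{\cal E}(T)-{\cal E}(t)=\E\int_t^T\!\!\int_D\Bigl(U(p)(G+F+\xi)+\frac12\sum_k\eta_k^\top\Phi''(v)\eta_k\Bigr)dx\,du .
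\end{equation}
To see this, project the equation on the first $j$ eigenfunctions of the Dirichlet Laplacian and apply the finite-dimensional Ito formula. The projections converge strongly in each of $H^0,H^1,H^2$. Since $\Phi''$ is bounded and continuous, $U:H^2\to H^0$ is continuous and has linear growth. So we can let $j\to\infty$.

The assumptions on $F$ give $[F(\cdot,p,q)]\le c(|v|+[q])$ in $D$ and $|F(\cdot,p,q)|\le\Lambda|\nu||a|$ on $\p D$. By (\ref{parts}),
\[
\int_DU(p)(F+\xi)\,dx\ge-\int_{\p D}\bigl(\Lambda|\nu|ma^2+m|a||\xi|\bigr)dS-c\int_Dm|v|\bigl(|v|+[q]+[\xi]\bigr)dx .
\]
Since $m\le|v|^{r-2}$, we have
\[
m|a||\xi|\le\frac\delta4ma^2+\Bigl(\frac4\delta\Bigr)^{r-1}|\xi|^r,\qquad m|v|[\xi]\le m|v|^2+[\xi]^r.
\]
The trace inequality in $W^1_1(D)$, applied to $|\xi|^r$, gives $\int_{\p D}|\xi|^rdS\le cr\int_D[\xi]^rdx$.

Combine these estimates with (\ref{key}) and (\ref{ito}). The boundary integrals containing $a$ cancel. By Young's inequality and (\ref{Phi}),
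\[
{\cal E}(t)+c^{-1}\E\int_t^T\!\!\int_Dm\,[q]^2dx\,du\le{\cal E}(T)+cr\int_t^T{\cal E}(u)\,du+c^r\|\xi\|_{1,r}^r .
\]
Apply Gronwall's inequality, let $\alpha\downarrow0$, and take the $r$th root. This proves (\ref{Lr}) for $p^\e$ and finite $r$, with a constant independent of $r$ and $\e$. For $r=2$, we also get
\begin{equation}\label{unif}
\sum_{k\le M}\|q_k^\e\|_{1,2}+\sqrt\e\,\|\Delta p^\e\|_{X^0}\le c\bigl(\|\xi\|_{1,2}+\|\Psi\|_{1,2}\bigr).
\end{equation}

\medskip
{\it Step 3: the limit.} By Theorem \ref{Th1}(ii), $(p^\e,q_1^\e,\ldots,q_M^\e)$ is the solution of the original problem (\ref{eq}) with $\xi$ replaced by $\xi+\e\Delta p^\e$. So Theorem \ref{Th1}(i) and (\ref{unif}) give Theorem \ref{ThVisc}(ii).

By weak compactness, $p(t)\in Z^1_t$, and (\ref{FI2}) and (\ref{Lr}) with finite $r$ pass to the limit. Letting $r\to\infty$ gives the remaining case. Finally, $\chi_k=q_k-\b_k\cdot\nabla p\in X^0$. $\Box$

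\section{The proof of Theorems \ref{ThSharp}, \ref{ThBV}, and \ref{ThVisc}}
{\it Proof of Theorem \ref{ThSharp}.} Let $h(x)=\sum_{j\ge1}j^{-2}\cos(2^jx)$. If $\zeta\in C_0^\infty(\R)$ has unit integral, the Fourier transform of $\zeta h$ at $2^j$ equals $j^{-2}/2+O(2^{-j})$. The Fourier transform of a function from $W_1^\alpha(\R)$ decays like a power. Hence $h$ belongs to no space $W_1^\alpha$, $\alpha>0$, on any interval.

Write $w=w_1$ and $\underline w(t)=\min_{[0,t]}w$, and take $\vartheta=h(\underline w(T))$. Fix $t<T$, so that $y_u=x+w(u)-w(t)$. For $0\le a\le x<1$, let
\[
\varphi(a,x)=\E\,\Psi_0(y_T)\Ind_{\{a<y_u<1\ \forall u\in[t,T]\}},\qquad k(a,x)=-\p_a\varphi(a,x).
\]
The sine series of the heat kernel on $(a,1)$ shows that $\varphi$ is smooth. Since $\varphi(a,a)=0$, Hopf's lemma gives $k(0,0)=\p_x\varphi(0,0)>0$. Choose $x_0>0$ such that $k(0,x)>0$ on $[0,x_0]$.

If $\min_{[t,T]}y=x-\theta$, then $\vartheta=H(\theta)$, where $H(\theta)=h(\min\{\underline w(t),w(t)-\theta\})$. Thus (\ref{FK}) gives
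\[
p(x,t)=\int_0^xH(\theta)\,k(x-\theta,x)\,d\theta .
\]
It follows that $\p_xp(x,t)-H(x)k(0,x)$ is continuously differentiable in $x$. With positive probability, $w(t)-\underline w(t)<x_0/2$. On this event, $H(x)=h(w(t)-x)$ for $x\in(x_0/2,x_0)$. So $\p_xp$ belongs to no $W^\alpha_1$ on that interval. $\Box$

\medskip
{\it Proof of Theorem \ref{ThBV}.} Fix $s$ and a ball $B\supset\bar D$. The flow now consists of $C^2$ diffeomorphisms, and
\[
R=1+\sup_{u\in[s,T],\,x\in B}\bigl(|\nabla y_u|^2+|\nabla^2y_u|+|(\nabla y_u)^{-1}|\bigr)
\]
has all moments bounded uniformly in $s$ (Kunita (1990), Section 4.6). For $t\ge s$, put $d(x)=\min_{u\in[s,t]}\psi(y_u(x))$, so that $\{d>0\}=\{\tau>t\}\subset D$.

The function $d$ is Lipschitz and semiconcave in $B$, with constants $cR$. Hence $\Delta d$ is a measure whose total variation on $\bar D$ is at most $cR$. At a point of differentiability, $\nabla d=\nabla(\psi\circ y_u)$ for a minimizing $u$. Therefore $|\nabla d|\ge1/R$ a.e. on $\{0<d<1/j\}$ if $j$ is large. For $d_j=\min\{jd^+,1\}$, we obtain
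\[
\int_B|\nabla d_j|\,dx\le R\int_B\nabla d_j\cdot\nabla d\,dx=-R\int_Bd_j\,\Delta d\le cR^2 .
\]
Letting $j\to\infty$, we see that the $BV$ norm of $\Ind_{\{\tau>t\}}$ is at most $cR^2$. The same bound, with a constant depending on the data, holds for $\xi(y_t,t)\Ind_{\{\tau>t\}}$ and $\Psi(y_T)\Ind_{\{\tau>T\}}$. The theorem follows from (\ref{FK}) and Jensen's inequality. $\Box$

\medskip
{\it Proof of Theorem \ref{ThVisc}.} Part (ii) was proved above. For (i), note that (\ref{FI1}) holds uniformly in $\e$. So it suffices to consider bounded data that are continuous in $x$. The solutions of (\ref{sde}) for the enlarged family converge to $y$ as $\e\to0$, uniformly in time, in probability. The functionals $\tau\wedge T$ and $\Ind_{\{\tau>T\}}$ are continuous in the uniform norm at every trajectory with the property in Lemma \ref{lemCross}. The assertion follows from (\ref{FK}) by dominated convergence. $\Box$

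\section*{References}
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bally, V., and Matoussi, A. (2001). Weak solutions for SPDEs and backward doubly stochastic differential equations. {\it J. Theoret. Probab.} {\bf 14}, 125--164.

Carrillo, J. (1999). Entropy solutions for nonlinear degenerate problems. {\it Arch. Ration. Mech. Anal.} {\bf 147}, 269--361.

DiPerna, R.J., and Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.} {\bf 98}, 511--547.

Dokuchaev, N. (2006). Backward parabolic Ito equations and second fundamental inequality. arXiv preprint, June 2006, revised July 2010.

Dokuchaev, N. (2011). Representation of functionals of Ito processes and their first exit times. {\it Stochastics} {\bf 83}, 45--66.

Dokuchaev, N. (2015). Degenerate backward SPDEs in bounded domains and applications to barrier options. {\it Discrete Contin. Dyn. Syst.} {\bf 35}, 5317--5334.

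Du, K., and Meng, Q. (2010). A revisit to $W_2^n$-theory of super-parabolic backward stochastic partial differential equations in $\R^d$. {\it Stochastic Process. Appl.} {\bf 120}, 1996--2015.

Du, K., and Tang, S. (2012). Strong solution of backward stochastic partial differential equations in $C^2$ domains. {\it Probab. Theory Related Fields} {\bf 154}, 255--285.

Du, K., Tang, S., and Zhang, Q. (2013). $W^{m,p}$-solution ($p\ge2$) of linear degenerate backward stochastic partial differential equations in the whole space. {\it J. Differential Equations} {\bf 254}, 2877--2904.

Du, K., and Zhang, Q. (2013). Semi-linear degenerate backward stochastic partial differential equations and associated forward-backward stochastic differential equations. {\it Stochastic Process. Appl.} {\bf 123}, 1616--1637.

Freidlin, M. (1985). {\it Functional Integration and Partial Differential Equations.} Princeton University Press.

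Hu, Y., Ma, J., and Yong, J. (2002). On semi-linear degenerate backward stochastic partial differential equations. {\it Probab. Theory Related Fields} {\bf 123}, 381--411.

Kohn, J.J., and Nirenberg, L. (1967). Degenerate elliptic-parabolic equations of second order. {\it Comm. Pure Appl. Math.} {\bf 20}, 797--872.

Kunita, H. (1990). {\it Stochastic Flows and Stochastic Differential Equations.} Cambridge University Press.

Ladyzhenskaya, O.A. (1985). {\it The Boundary Value Problems of Mathematical Physics.} Springer.

Le Bris, C., and Lions, P.-L. (2008). Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients. {\it Comm. Partial Differential Equations} {\bf 33}, 1272--1317.

Li, Y., Tang, S., and Ye, Y. (2026). Uniform spatial Schauder estimates for general backward stochastic partial differential equations with random coefficients. arXiv:2611.22285.

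Ma, J., and Yong, J. (1999). On linear, degenerate backward stochastic partial differential equations. {\it Probab. Theory Related Fields} {\bf 113}, 135--170.

Oleinik, O.A., and Radkevich, E.V. (1973). {\it Second Order Equations with Nonnegative Characteristic Form.} Plenum Press.

Punshon-Smith, S., and Smith, S. (2018). On the Boltzmann equation with stochastic kinetic transport: global existence of renormalized martingale solutions. {\it Arch. Ration. Mech. Anal.} {\bf 229}, 627--708.

Rozovskii, B.L. (1990). {\it Stochastic Evolution Systems.} Kluwer.

Stroock, D., and Varadhan, S.R.S. (1972). On degenerate elliptic-parabolic operators of second order and their associated diffusions. {\it Comm. Pure Appl. Math.} {\bf 25}, 651--713.

Zhou, X.Y. (1992). A duality analysis on stochastic partial differential equations. {\it J. Funct. Anal.} {\bf 103}, 275--293.

\end{document}
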